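\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\prob}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\ed}{\stackrel{d}{=}}
\newcommand{\dd}{{\rm d}}
\def\endpf{\hfill $\Box$ \vskip0.5cm}
\newtheorem{theorem}{\large Theorem}
\newtheorem{proposition}[theorem]{\large Proposition}
\newtheorem{corollary}[theorem]{\large Corollary}
\newtheorem{lemma}[theorem]{\large Lemma}

\begin{document}

\title{Self-similar composition structures and the strong sampling property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract}
A self-similar random subset of the half-line has the strong sampling property if, given the lengths of its gaps in $[0,1]$, the last one is a size-biased pick. We show that a partition structure is derived from such a set if and only if its prediction rule never gives an old block more than its empirical frequency. The property turns out to force Poisson statistics. The ranked lengths always have locally Poisson spacings, and for a set of finite logarithmic density the lengths of all gaps form a mixed scale-invariant Poisson process. The property also implies the identity in law between lengths at fixed times and at inverse local times, known for the stable subordinator. For general self-similar sets we characterise the joint law of the lengths and the meander, and give a necessary and sufficient condition on the lengths alone.

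\section{Introduction}

Let balls $1,2,\ldots$ be thrown independently into boxes with random frequencies $V=(V_1\ge V_2\ge\ldots)$, where $\sum V_j\le 1$ and a ball which misses all boxes gets a box of its own. By Kingman's theorem every {\em partition structure} arises in this way \cite{csp}. Write $p(n_1,\ldots,n_k)$ for the probability that the first $n=\sum n_i$ balls form a specified collection of blocks of these sizes. Given these blocks, the next ball joins the block of size $n_1$ with probability $p(n_1+1,n_2,\ldots,n_k)/p(n_1,\ldots,n_k)$. These ratios make up the {\em prediction rule}.

A random closed set $S\subset[0,\infty[$ containing $0$ is {\em self-similar} if $cS\ed S$ for all $c>0$. Its {\em gaps} are the components $]g,d[$ of $]0,\infty[\,\setminus S$. Let $X_t$ be the multiset of lengths of the components of $]0,t[\,\setminus S$, and let
$$A_t=t-\max(S\cap[0,t])$$
be the length of the {\em meander}. Put $A=A_1$, and let $V$ be the decreasing rearrangement of $X_1$. The partition structure with frequencies $V$ is said to be {\em derived from} $S$. Listing its blocks in the order of the gaps gives a self-similar composition structure in the sense of Gnedin and Pitman \cite{ssm}.

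Pitman and Yor \cite{RDD} showed that $A$ has the law of a size-biased pick from $V$, and determined the possible laws of $A$. They also singled out the {\em strong sampling property}
$$
\prob(A\in\cdot\,|\,V)=\sum_j V_j\,\delta_{V_j}+\Big(1-\sum_jV_j\Big)\delta_0 ,
$$
which some self-similar sets have and others lack.

\vskip0.3cm\noindent
{\bf Example 1} \cite{arratia, RDD} Let $S$ consist of $0$ and a Poisson process with intensity $\theta\,\dd x/x$. This set has the strong sampling property and yields the Ewens partition structure. By the {\em scale-invariant spacing lemma}, the lengths of all gaps again form a Poisson process with intensity $\theta\,\dd x/x$. The discrete counterpart is the Poisson law of spacings in the Feller coupling \cite{abt, np}.

\vskip0.3cm\noindent
{\bf Example 2} \cite{ppy, py92} Let $S$ be the closed range of a stable subordinator of index $\alpha$. This set also has the strong sampling property. Moreover $X_\tau/\tau\ed X_1$ when $\tau$ is an inverse local time.
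\vskip0.3cm

The problem of describing the partition structures derived from self-similar sets goes back to \cite{RDD}, and is taken up in \cite[Section 5.2]{ssm}. An arrangement with the strong sampling property was constructed in \cite{ssm} for every member of the two-parameter $(\alpha,\theta)$ family. The general answer for this property is a single inequality.

\begin{theorem}\label{crit}
A partition structure is derived from a self-similar set with the strong sampling property if and only if
\begin{equation}\label{shrink}
p(n_1+1,n_2,\ldots,n_k)\le \frac{n_1}{n}\,p(n_1,\ldots,n_k)\qquad\Big(n=\sum n_i\Big)
\end{equation}
for all $k\ge1$ and all positive integers $n_1,\ldots,n_k$.
\end{theorem}

For the two-parameter family, (\ref{shrink}) reads $(n_1-\alpha)/(n+\theta)\le n_1/n$. Section \ref{sec.pk} gives many other solutions.

The special features of Examples 1 and 2 are usually derived from the independence built into those sets. We show that they follow from strong sampling. Call $S$ {\em proper} if almost surely it has Lebesgue measure zero and differs from $\{0\}$. Let $N_t(\epsilon)$ be the number of parts of $X_t$ exceeding $\epsilon$. For a proper self-similar set the {\em logarithmic density}
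\begin{equation}\label{Theta}
\Theta=\lim_{\epsilon\downarrow0}\frac{N_t(\epsilon)}{\log(1/\epsilon)}\ \in\ ]0,\infty]
\end{equation}
exists almost surely and does not depend on $t$ (Lemma \ref{density}).

\begin{theorem}\label{poisson}
Let $S$ be a proper self-similar set with the strong sampling property.
\begin{itemize}
\item[\rm (i)] Put $\Delta_j=\log(V_j/V_{j+1})$ and fix $m\ge1$. Let $e_k$ be the total variation distance between the law of $(\Delta_j)_{j\ge1}$ and the law obtained when the sum $\Delta_k+\cdots+\Delta_{k+m}$ is redistributed among its $m+1$ terms according to an independent uniform point of the simplex. Then
$$\frac1K\sum_{k=1}^K e_k\to0\qquad(K\to\infty).$$
\item[\rm (ii)] Conditionally given $\Theta$, on the event $\Theta<\infty$, the lengths of all gaps of $S$ form a Poisson process with intensity $\Theta\,\dd x/x$.
\end{itemize}
\end{theorem}

Thus, along a set of ranks of density one, consecutive lengths are spaced like points of a Poisson process, whatever their rate of decay. Part (ii) extends the spacing lemma to the whole class. It implies that the small block counts have the Poisson limits familiar from random permutations (Corollary \ref{feller}).

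\begin{theorem}\label{times}
Let $S$ be a proper self-similar set with the strong sampling property.
\begin{itemize}
\item[\rm (i)] If $\Theta<\infty$ almost surely, then for every nonnegative Borel function $G$
$$\ex\Big(\frac1\Theta\sum_{g\in S\cap\,]1,e]}G(X_g/g)\Big)=\ex\,G(X_1).$$
\item[\rm (ii)] Suppose that for some $0<\alpha<1$, almost surely, $\epsilon^\alpha N_t(\epsilon)\to L_t$ as $\epsilon\downarrow0$ for all $t>0$, where $L$ is continuous, positive and finite. Then $X_\tau/\tau\ed X_1$ for $\tau=\inf\{t:L_t>1\}$.
\end{itemize}
\end{theorem}

Section \ref{sec.mean} characterises the joint laws of lengths and meander for all self-similar sets, and deduces Theorem \ref{crit}. It also gives a necessary and sufficient condition on the lengths alone. That condition is an infinite family of inequalities and is less explicit than (\ref{shrink}), but we show that no condition on finitely many size-biased picks can replace it. Theorems \ref{poisson} and \ref{times} are proved in Section \ref{sec.strong}.

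\section{The lengths and the meander}\label{sec.mean}

\subsection{Partitions with a distinguished ball}

Let $\nabla_*$ be the space of pairs $(x,w)$, where $x\ge0$, $w_1\ge w_2\ge\ldots\ge0$ and $x+\sum w_j\le1$. It is compact in the product topology. A closed set containing $0$ determines a point of $\nabla_*$, namely its meander length at time $1$ and the ranked lengths of the other components of its complement in $]0,1[\,$.

Let $(A,W)$ be any random element of $\nabla_*$. Throw balls $1,2,\ldots$ into boxes with frequencies $A,W_1,W_2,\ldots$, and put an extra ball $0$ into the box of frequency $A$. Such partitions with a distinguished block appear in \cite{foucart}. For an integer partition $\lambda$ of $n$, let $\pi(\lambda)$ be the probability that balls $1,\ldots,n$ have block sizes $\lambda$. For a possibly empty partition $\mu$ and $r\ge1$, with $n=|\mu|+r$, let $a(\mu,r)$ be the probability that among balls $0,\ldots,n-1$ the block of $0$ has size $r$ and the other blocks have sizes $\mu$.

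Sums over $r\in\lambda$ will run over the distinct parts of $\lambda$, and $\lambda-r$ is $\lambda$ with one part $r$ removed. Counting the balls among $1,\ldots,n$ which share a box with $0$ gives
\begin{equation}\label{auto}
\pi(\lambda)=a(\lambda,1)+\sum_{r\in\lambda}a(\lambda-r,r+1).
\end{equation}

\begin{theorem}\label{pointed}
The pair $(A,W)$ is distributed as the meander length and the remaining lengths of some self-similar set if and only if, for all nonempty $\lambda$ and all $\mu$ and $r$,
\begin{equation}\label{shape}
\pi(\lambda)=\sum_{r\in\lambda}a(\lambda-r,r),
\end{equation}
\begin{equation}\label{mono}
a(\mu,r+1)\le a(\mu,r).
\end{equation}
\end{theorem}

Condition (\ref{shape}) says that balls $0,\ldots,n-1$ and balls $1,\ldots,n$ have the same law of block sizes.

\vskip0.3cm\noindent
{\it Proof.} For necessity we use Poisson sampling, as in \cite[Theorem 2]{ssm}. Let $\xi_1<\xi_2<\ldots$ be a homogeneous Poisson process independent of $S$, and put two of its points in the same block if they lie in the same gap.

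Scaling by $\xi_{n+1}$ turns the first $n$ points into a uniform sample from $[0,1]$, independent of a copy of $S$. So their block sizes have law $\pi$. Scaling by $\xi_n$ instead turns them into the point $1$ and a uniform sample of size $n-1$. So $a(\mu,r)$ is the probability that, among the first $n$ points, the last block has size $r$ and the others have sizes $\mu$. This proves (\ref{shape}). The state $(\mu,r+1)$ at step $n+1$ can only be reached from $(\mu,r)$ at step $n$, which proves (\ref{mono}).

Conversely, assume (\ref{shape}) and (\ref{mono}). Start a Markov chain at time $1$ in the state $(\emptyset,1)$. From $(\mu,r)$ let it move to $(\mu,r+1)$ with probability $a(\mu,r+1)/a(\mu,r)$, and otherwise to $(\mu\cup\{r\},1)$. Subtracting (\ref{auto}) from (\ref{shape}) gives
$$a(\lambda,1)=\sum_{r\in\lambda}\big(a(\lambda-r,r)-a(\lambda-r,r+1)\big).$$
By induction, the state at time $n$ has law $a$, restricted to $|\mu|+r=n$.

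Let $R$ be the set of integers $n-1$ such that $r=1$ at time $n$. If $n-1<t<n$ and the state at time $n$ is $(\mu,r)$, then $R$ has meander length $t-n+r$ at time $t$, and its other lengths are $\mu$. By the law of large numbers, $(r/n,\mu/n)$ converges in distribution to $(A,W)$. Hence so does the point of $\nabla_*$ determined by $R/t$, as $t\to\infty$ through non-integers.

We now average over scales, in the manner of Krylov and Bogolyubov. Put $S_N=N^{-U}R$, with $U$ uniform on $[0,1]$ and independent of $R$. The closed subsets of $[0,\infty[$ containing $0$ form a compact metrisable space in the Fell topology, so $S_N$ converges in distribution to some $S$ along a subsequence. The laws of $S_N$ and $cS_N$ are within total variation distance $|\log c|/\log N$. Therefore $S$ is self-similar.

There are only countably many endpoints of gaps. By self-similarity and Fubini's theorem, $1$ is almost surely not one of them. At any closed set with this property the map into $\nabla_*$ is continuous. Indeed, under Fell convergence each component of the complement in $]0,1[$ is a limit of components, components of length bounded below can accumulate only at components, and the meander converges to the meander. So the point of $\nabla_*$ determined by $S$ has the law of $(A,W)$.
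\endpf

\subsection{Proof of Theorem \ref{crit}}

The strong sampling property concerns only the law of $(A,W)$. So let $A$ be a size-biased pick from the given frequencies $V$, and let $W$ be the rest. Then ball $0$ behaves like any other ball, and (\ref{shape}) holds. Counting set partitions gives
$$a(\mu,r)=c(\mu)\,\frac{(n-1)!}{(r-1)!}\;p(r,\mu_1,\mu_2,\ldots)\qquad(n=|\mu|+r),$$
where $c(\mu)>0$ depends only on $\mu$. Hence (\ref{mono}) is the same as (\ref{shrink}), and Theorem \ref{pointed} applies.
\endpf

\noindent
{\bf Remark.} In Example 1 the chain in the proof of Theorem \ref{pointed} continues the current block with probability $n/(n+\theta)$, which is the Feller coupling. In Example 2 it continues with probability $1-\alpha/r$, which gives a renewal sequence. These are the two binary representations discussed in \cite{young} and \cite[Section 1]{ssm}.

\subsection{The lengths alone}

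For nonrandom $(A,W)=(x,w)$ the probabilities $\pi(\lambda)$ and $a(\mu,r)$ are polynomials in $x$ and the power sums $\sum_jw_j^i$, $i\ge2$. In particular they are continuous on $\nabla_*$. Let $\cal H$ be the convex cone generated by the functions
$$\pm\Big(\pi(\lambda)-\sum_{r\in\lambda}a(\lambda-r,r)\Big)\qquad{\rm and}\qquad a(\mu,r)-a(\mu,r+1).$$
For $H\in{\cal H}$ and a ranked sequence $v$, let $\overline H(v)$ be the maximum of $H(x,w)$ over the pairs $(x,w)$ whose decreasing rearrangement is $v$. Thus $x$ ranges over $0,v_1,v_2,\ldots$.

\begin{corollary}\label{dual}
The frequencies $V$ are derived from a self-similar set if and only if $\ex\,\overline H(V)\ge0$ for every $H\in{\cal H}$.
\end{corollary}

\noindent
{\it Proof.} The laws of pairs $(A,W)$ whose decreasing rearrangement is distributed as $V$ form a compact convex set $\cal M$. Choosing a maximising $x$ for each value of $V$ shows that $\max_{\cal M}\ex\,H(A,W)=\ex\,\overline H(V)$. By the minimax theorem,
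$$\inf_{H\in\cal H}\ex\,\overline H(V)=\max_{\cal M}\,\inf_{H\in\cal H}\ex\,H(A,W).$$
The right side is nonnegative exactly when some member of $\cal M$ satisfies (\ref{shape}) and (\ref{mono}).
\endpf

The necessary condition found in \cite{RDD} involves one size-biased pick. No fixed number of picks is enough.

\begin{proposition}
For each $k$ there are frequencies, not derived from any self-similar set, whose first $k$ terms in size-biased order have the same joint law as for the Ewens partition structure with $\theta=1$.
\end{proposition}

\noindent
{\it Proof.} Start with the Ewens frequencies $V$. Condition on $(V_j)_{j>2k+2}$ and on the sums $V_{2i-1}+V_{2i}$ for $i\le k+1$. By the representation of $V$ through the jumps of a gamma process, the differences $y_i=V_{2i-1}-V_{2i}$ then have a positive continuous density on the region allowed by the ordering. For some $\delta>0$ this region contains the cube $[\delta,2\delta]^{k+1}$ with positive probability. On that event the conditional law dominates a positive multiple of the uniform law on the cube.

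Replace this uniform component by the law of $(\delta+\delta U_i)_{i\le k+1}$, where $U_1,\ldots,U_k$ are independent and uniform on $[0,1]$, and $U_{k+1}\in\,]0,1]$ makes $\sum U_i$ an integer. Any $k$ of the $U_i$ are independent and uniform. So the joint law of any $k$ of the $V_j$ is unchanged, and hence so is the law of the first $k$ size-biased picks. But now $D=\sum_i y_i$ has an atom at some $c\in\,]0,1[\,$.

Suppose the new frequencies were derived from a self-similar set, necessarily of measure zero. Let $D_t$ be the same alternating sum for $X_t$. On each gap, $D_t$ is piecewise linear in $t$ with slopes $0$ or $\pm1$. So $D_t=ct$ only for a Lebesgue null set of $t$. By Fubini's theorem and self-similarity $\prob(D=c)=0$, a contradiction.
\endpf

\section{Consequences of strong sampling}\label{sec.strong}

\subsection{Two lemmas}

Throughout this section $S$ is proper and self-similar. The variables $\inf(S\setminus\{0\})$ and $\sup S$ have scale-invariant laws, so they equal $0$ and $\infty$. Thus all gaps are bounded, and each $X_t$ has infinitely many parts, with sum $|X_t|=t$.

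\begin{lemma}\label{density}
The limit {\rm (\ref{Theta})} exists almost surely for all $t$. It equals the conditional expectation, given the scale-invariant events, of the number of gaps with right endpoint in $]1,e]$.
\end{lemma}

\noindent
{\it Proof.} Let $\Theta$ be this conditional expectation, and let $\Theta_\delta$ be its analogue for gaps with $d-g>\delta d$. Then $\Theta_\delta\uparrow\Theta$ as $\delta\downarrow0$. Apart from the meander, every component counted by $N_t(\epsilon)$ has $d\in\,]\epsilon,t]$. On the other hand, every gap with $d-g>\delta d$ and $d\in\,]\epsilon/\delta,t]$ is counted. By the ergodic theorem, all limit points of the ratio in (\ref{Theta}) lie between $\Theta_\delta$ and $\Theta$. On the event $\Theta=0$ there would be no gaps, so $\Theta>0$.
\endpf

In particular $\Theta$ is a function of $X_t$ which is unaffected by scaling or by removing a part, and
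\begin{equation}\label{rank}
k^{-1}\log(1/V_k)\to1/\Theta\qquad{\rm a.s.}
\end{equation}
If $\Theta<\infty$, then $S$ is locally finite in $]0,\infty[\,$.

Introduce the $\sigma$-finite measure
$$\Pi=\int_0^\infty\prob(X_t\in\cdot\,)\,\frac{\dd t}{t}.$$
Sums over the parts of a multiset $X$ are taken with multiplicity.

\begin{lemma}\label{master}
If $S$ has the strong sampling property, then for every nonnegative Borel function $F$
\begin{equation}\label{key}
\int\Pi(\dd X)\sum_{x\in X}F(X-x,x)=\ex\sum_{]g,d[}\ \int_0^{d-g}F(X_g,r)\,\frac{\dd r}{r},
\end{equation}
where the sum on the right is over all gaps.
\end{lemma}

\noindent
{\it Proof.} By self-similarity, strong sampling holds at every time $t$. Hence
$$\frac1t\,\ex\sum_{x\in X_t}F(X_t-x,x)=\ex\,\frac{F(X_t-A_t,A_t)}{A_t}.$$
Integrate over $t$. Almost every $t$ has the form $g+r$ with $0<r<d-g$ for some gap, and then $A_t=r$ and $X_t-A_t=X_g$.
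\endpf

In the rest of the section we assume the strong sampling property.

\subsection{Proof of Theorem \ref{poisson} (i)}

{\it Step 1: a monotone density.} Taking $F(X,r)=1(r\in X)$ in (\ref{key}) shows that the parts are distinct. Write them as $x_1>x_2>\ldots$. The restriction of $\Pi$ to $\{1<x_1\le e\}$ is a probability measure, under which the sequence $\log(x_j/x_{j+1})$ is distributed as $(\Delta_j)$.

Fix $k\ge1$, and apply (\ref{key}) to functions $F(X,r)$ which vanish unless $1<x_1\le e$ and $x_{k+1}<r<x_k$. The left side describes the joint law of the part of rank $k+1$ and all the other parts. The right side shows that, given the others, the logarithm of this part has a mixture of uniform laws on intervals with a common lower end, namely the logarithm of the next smaller part. Consequently
$$R_k=\frac{\Delta_k}{\Delta_k+\Delta_{k+1}}$$
has a nondecreasing conditional density on $]0,1[$, given $\Delta_k+\Delta_{k+1}$ and the other $\Delta_j$.

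Such a density is a mixture of uniform laws on intervals $[y,1]$. The uniform law on $[y,1]$ has mean $(1+y)/2$, and is at total variation distance $y$ from the uniform law on $[0,1]$. So replacing $R_k$ by an independent uniform variable changes the law of $(\Delta_j)$ by at most
$$b_k=2\,\ex R_k-1$$
in total variation. The aim is to show that the $b_k$ are small on average.

\vskip0.2cm\noindent
{\it Step 2: the spacings are not exponentially small.} Consider the map which transfers an amount $h$ from $\Delta_{k+1}$ to $\Delta_k$. By Step 1, it sends the law of the sequence, restricted to $\{\Delta_{k+1}>h\}$, to a measure dominated by that law. Composing these maps for $k=j-1,j-2,\ldots,K$ gives the same statement for a transfer from $\Delta_j$ to $\Delta_K$, for any $j>K$.

Apply this with $h=i\delta$ for $0\le i\le s/\delta$. Each of the disjoint events $\{i\delta<\Delta_K\le(i+1)\delta\}$ then has probability at least $\prob(\Delta_K\le\delta,\,\Delta_j>s)$. Hence
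$$\prob(\Delta_K\le\delta,\ \Delta_j>s)\le\delta/s\qquad(j>K).$$
Taking $s=1/J$ and summing over $K<j\le K+J$, we get
$$\prob(\Delta_K\le\delta)\le\delta J^2+\prob\big(\log(V_{K+1}/V_{K+J+1})\le1\big).$$

Fix $\epsilon>0$, and choose $\delta=e^{-5\epsilon K}$ and $J=\lceil e^{2\epsilon K}\rceil$. The first term tends to $0$ as $K\to\infty$. The logarithm in the second term tends to infinity almost surely. When $\Theta<\infty$ this is clear from (\ref{rank}). When $\Theta=\infty$ it follows from $\log(1/V_{K+1})=o(K)$ and $V_{K+J+1}\le1/J$. Thus
\begin{equation}\label{subexp}
K^{-1}\log^+(1/\Delta_K)\to0\qquad\mbox{in probability}.
\end{equation}

\noindent
{\it Step 3: telescoping.} For $M>0$ put
$$\psi(r)=\min\Big(M,\log\frac r{1-r}\Big),\qquad r_M=\frac1{1+e^{-M}}.$$
The function $\psi(r)-4\min(r,r_M)$ is nondecreasing, and $1-r_M\le e^{-M}$. The variable $R_k$ is stochastically larger than a uniform variable $U$, and $\ex\psi(U)\ge-e^{-M}$. Therefore
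$$\ex\psi(R_k)\ge\ex\psi(U)+4\big(\ex R_k-\tfrac12-e^{-M}\big)\ge2b_k-5e^{-M}.$$
Since $R_k/(1-R_k)=\Delta_k/\Delta_{k+1}$,
$$\frac1K\sum_{k=1}^K\psi(R_k)\le\min\Big(M,\ \frac1K\log\frac{\Delta_1}{\Delta_{K+1}}\Big).$$
By (\ref{subexp}) the positive part of the right side tends to $0$ in mean. Letting $K\to\infty$ and then $M\to\infty$ gives $K^{-1}\sum_{k\le K}b_k\to0$.

\vskip0.2cm\noindent
{\it Step 4: several spacings.} Keep fixed the sum $\Delta_k+\cdots+\Delta_{k+m}$ and all $\Delta_j$ outside it. Encode its terms by their normalised partial sums $0<y_1<\cdots<y_m<1$. Let $Q$ be the Markov kernel which resamples $y_m,\ldots,y_1$ and then $y_1,\ldots,y_m$, each uniformly between its current neighbours. It preserves the uniform law. By Step 1, it changes the law of $(\Delta_j)$ by at most $2(b_k+\cdots+b_{k+m-1})$.

With probability $2^{-m}$, each point in the first sweep lands in the upper half of its interval, and then $y_1\ge2^{-m}$. From any such state the second sweep has density at least $1$ on the set $\{y_1<\cdots<y_m<2^{-m}\}$. So $Q$ satisfies Doeblin's condition with a constant $c_m>0$ depending only on $m$. Hence
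$$e_k\le2(b_k+\cdots+b_{k+m-1})+(1-c_m)\,e_k ,$$
and Step 3 completes the proof.
\endpf

\noindent
{\bf Remark.} The self-similar set $\{0\}\cup\{2^{j+U}:j\in{\mathbb Z}\}$, with $U$ uniform on $[0,1]$, has $\Delta_k=\log2$ for all large $k$. So its lengths cannot be rearranged into any self-similar set with the strong sampling property.

\subsection{Proof of Theorem \ref{poisson} (ii)}

The event $\{\Theta\le c\}$ is scale-invariant and is determined by $V$. Conditioning on it preserves both self-similarity and strong sampling. We may therefore assume that $\theta=\ex\,\Theta$ is finite.

By self-similarity the pairs $(g,(d-g)/g)$ have mean measure $\theta\,g^{-1}\dd g\,\nu(\dd w)$, for some probability measure $\nu$ on $]0,\infty[\,$. So the multiset $\eta$ of all gap lengths has mean measure $\theta\,\dd x/x$.

Fix a compact interval $I=[u,v]\subset\,]0,\infty[\,$ and a bounded function $f\ge0$ supported by $I$. Let $H\ge0$ be a bounded function of $\Theta$ and of the restriction of a multiset to $I$. Apply (\ref{key}) with
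$$F(X,r)=f(r)\,H(X)\,\frac{1(T<|X|\le T^2)}{\log T},$$
and let $T\to\infty$.

Only finitely many gaps have length in $I$, and $A_t\ed tA\to\infty$ in probability. So $X_t$ and $\eta$ agree on $I$ with probability tending to $1$ as $t\to\infty$. Also $X_t$ has at most $1+\eta(I)$ parts in $I$. Therefore
$$\ex\sum_{x\in X_t}f(x)H(X_t-x)\ \to\ \ex\sum_{x\in\eta}f(x)H(\eta-x).$$
The left side of (\ref{key}) is the logarithmic average of these expectations over $T<t\le T^2$, up to a vanishing error from $t$ within distance $v$ of the endpoints. Thus it has the same limit.

The right side of (\ref{key}) is
$$\frac1{\log T}\ \ex\sum_{T<g\le T^2}H(X_g)\int_0^{d-g}f(r)\,\frac{\dd r}r .$$
Gaps with $d-g\le v$ contribute at most a constant times $\nu(]0,v/T])$, which tends to $0$. With probability tending to $1$ we have $H(X_g)=H(\eta)$ for all $g>T$. By the ergodic theorem, the number of terms divided by $\log T$ tends to $\Theta$ in $L^1$. Equating the two limits gives
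$$\ex\sum_{x\in\eta}f(x)H(\eta-x)=\ex\big(\Theta\,H(\eta)\big)\int_0^\infty f(r)\,\frac{\dd r}r .$$
Since $H$ may contain an arbitrary bounded factor depending on $\Theta$, the identity also holds conditionally given $\Theta$. By a monotone class argument it extends to all nonnegative functions of the pair $(x,\eta-x)$. This is the Mecke equation for the measure $\Theta\,\dd r/r$, which characterises the Poisson process with that intensity \cite[Theorem 4.1]{lp}.
\endpf

\subsection{Counts of small blocks}

Let $K_{n,r}$ be the number of blocks of size $r$ in a sample of $n$ balls, and let $K_n=\sum_rK_{n,r}$. The next result was proved for the Ewens structure in \cite{abt}, by means of the Feller coupling.

\begin{corollary}\label{feller}
Suppose a partition structure satisfies {\rm (\ref{shrink})} and $\ex K_n=O(\log n)$. Then there is a finite random variable $\Theta\ge0$ such that
$$(K_{n,1},K_{n,2},\ldots)\stackrel{d}{\to}(Z_1,Z_2,\ldots),$$
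where, given $\Theta$, the $Z_r$ are independent Poisson variables with means $\Theta/r$.
\end{corollary}

\noindent
{\it Proof.} Take the set $S$ provided by Theorem \ref{crit}. On the event $V_1=1$, which is the event $S=\{0\}$, the claim holds with $\Theta=0$. So we may condition on its complement. We have
$$\ex(K_n\,|\,V)\ge n\Big(1-\sum V_j\Big)+(1-e^{-1})N_1(1/n).$$
Hence $S$ is proper and, by Fatou's lemma, $\Theta<\infty$.

Realise the samples by the first $n$ points of an independent Poisson process of rate $1$, as in the proof of Theorem \ref{pointed}. Let $Z_r$ be the number of gaps containing exactly $r$ points of the whole process. By Theorem \ref{poisson} (ii) and Poisson marking, the $Z_r$ are conditionally independent Poisson variables with means
$$\Theta\int_0^\infty \frac{e^{-x}x^r}{r!}\,\frac{\dd x}{x}=\frac\Theta r .$$
For all large $n$, the count $K_{n,r}$ equals $Z_r$ unless the last block has size $r$. The size of that block tends to infinity in probability, because $A>0$.
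\endpf

\subsection{Proof of Theorem \ref{times}}

Let $G\ge0$ be bounded and continuous on the space of ranked frequencies. Let $\phi\ge0$ be continuous with compact support in $]0,\infty[\,$. Write $n_\epsilon(X)$ for the number of parts of $X$ in $]\epsilon,1[\,$, and apply (\ref{key}) with
$$F(X,r)=G(X/|X|)\,\phi(|X|)\,\frac{1(\epsilon<r<1)}{1+n_\epsilon(X)} .$$
On the left, the sum is an average over the parts $x\in\,]\epsilon,1[$ of $X$. As $\epsilon\downarrow0$ the number of these parts tends to infinity, and all but a vanishing fraction of them are arbitrarily small. By bounded convergence the left side tends to $\ex\,G(X_1)\int\phi(t)\,\dd t/t$.

The right side is $\ex\int G(X_t/t)\,\phi(t)\,\Lambda_\epsilon(\dd t)$, where
$$\Lambda_\epsilon=\sum_{]g,d[}\frac{\log^+\big(\min(d-g,1)/\epsilon\big)}{1+n_\epsilon(X_g)}\ \delta_g .$$
In both cases $\Lambda_\epsilon$ converges vaguely on $]0,\infty[$, almost surely, to a random measure $\Lambda$. In case (i), by (\ref{Theta}), $\Lambda$ is $1/\Theta$ times the counting measure of $S\setminus\{0\}$. In case (ii) the sum of the numerators over $g<t$ equals
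$$\int_\epsilon^1N_t(y)\,\frac{\dd y}{y}+O(\log(1/\epsilon))\ \sim\ \alpha^{-1}\epsilon^{-\alpha}L_t .$$
Also $\epsilon^\alpha n_\epsilon(X_t)\to L_t$ locally uniformly, since $L$ is continuous and $n_\epsilon(X_t)$ is within $O(1)$ of the increasing function $N_t(\epsilon)$. So here $\Lambda(\dd t)=\dd L_t/(\alpha L_t)$.

The map $t\mapsto X_t/t$ is continuous. By Fatou's lemma,
\begin{equation}\label{fatou}
\ex\int G(X_t/t)\,\phi(t)\,\Lambda(\dd t)\le\ex\,G(X_1)\int\phi(t)\,\frac{\dd t}t .
\end{equation}
By self-similarity the left side equals $\int G\,\dd P_0\int\phi(t)\,\dd t/t$ for some measure $P_0$.

In case (i), $P_0$ is the measure defined by the left side of the asserted identity. It has total mass $1$ by Lemma \ref{density}. In case (ii), substitute $t=\tau_\ell=\inf\{s:L_s>\ell\}$ and use $X_{\tau_\ell}\ed\ell^{1/\alpha}X_\tau$. This shows that $P_0$ is the law of $X_\tau/\tau$. In either case (\ref{fatou}) says that the probability measure $P_0$ is dominated by the law of $X_1$. Hence the two are equal.
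\endpf

\section{Poisson--Kingman partitions}\label{sec.pk}

Let $Y$ be a Poisson process on $]0,\infty[$ with intensity $\rho(x)\,\dd x$, where $\int\rho(x)\,\dd x=\infty$ and $\int\min(1,x)\rho(x)\,\dd x<\infty$. Let $H\ge0$ be a function with $\ex H(Y)=1$. Consider the frequencies $Y/|Y|$ under the law of $Y$ weighted by $H$. Writing $Y+x$ for $Y$ with the part $x$ added, put
$$\kappa_Y(x)=x\,\rho(x)\,H(Y+x).$$
In this section `nonincreasing' means equal almost everywhere to a nonincreasing function.

\begin{theorem}\label{pk}
If $\kappa_Y$ is nonincreasing for almost every $Y$ under the unweighted law, then these frequencies are derived from a self-similar set with the strong sampling property. The converse holds if $\overline\rho(x)=\int_x^\infty\rho(y)\,\dd y$ is regularly varying at $0$ with index $-\alpha<0$.
\end{theorem}

\noindent
{\it Proof.} Let $M(Y)$ be the sum of $y_2^{n_2}\cdots y_k^{n_k}$ over all sequences of distinct points $y_2,\ldots,y_k$ of $Y$. By the Mecke equation,
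$$p(n_1,\ldots,n_k)=\ex\Big(M(Y)\int_0^\infty\kappa_Y(x)\,\frac{x^{n_1-1}}{(|Y|+x)^n}\,\dd x\Big).$$
With $\chi(x)=x^{n_1}(|Y|+x)^{-n}$ it follows that
$$n_1\,p(n_1,\ldots,n_k)-n\,p(n_1+1,n_2,\ldots,n_k)=\ex\Big(M(Y)\int_0^\infty\kappa_Y(x)\,\chi'(x)\,\dd x\Big).$$
A nonnegative nonincreasing function is a mixture of indicators of intervals $]0,s[$ with $0<s\le\infty$, and $\int_0^s\chi'=\chi(s)\ge0$. This proves (\ref{shrink}).

For the converse, $\Pi$ is the integral against $\dd s/s$ of the weighted law of $sY$. Take $F(X,r)=G(X)\,r f(r)$ in (\ref{key}) and use the Mecke equation on the left. For almost every $r$ we obtain
$$\int_0^\infty\ex\big(G(sY)\,\kappa_Y(r/s)\big)\,\frac{\dd s}s=\ex\sum_{]g,d[}G(X_g)\,1(d-g>r),$$
and the right side is nonincreasing in $r$.

The number of points of $sY$ above $\epsilon$, divided by $\overline\rho(\epsilon)$, tends almost surely to $s^\alpha$. So $sY$ determines $(s,Y)$, and $G(sY)$ may be the indicator of any Borel set of pairs $(s,Y)$. If that set is contained in $\{1<s<2,\ |Y|<c\}$, the left side is locally integrable in $r$. Consequently, for almost every $(s,Y)$,
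$$\int_u^{u+h}\kappa_Y(r/s)\,\dd r\ge\int_v^{v+h}\kappa_Y(r/s)\,\dd r$$
for all rational $0<u<v$ and $h>0$. Hence $\kappa_Y$ is nonincreasing.
\endpf

\subsection{Case of a normalised subordinator}

For $H=1$ the condition is that $x\rho(x)$ be nonincreasing, which means that $|Y|$ is self-decomposable. Sufficiency can also be seen from the range of Sato's self-similar additive process \cite{sato}. Theorem \ref{pk} shows that, under regular variation, no other subordinator is possible.

\subsection{Case of Gibbs partitions}

By \cite{gibbs}, the Gibbs partition structures of type $0<\alpha<1$ are obtained by conditioning a stable $Y$, with $\rho(x)\propto x^{-1-\alpha}$, on $|Y|=t$, and mixing over $t$ with an arbitrary law $\gamma$. Let $f_\alpha$ be the density of $|Y|$.

\begin{corollary}
Such a partition structure is derived from a self-similar set with the strong sampling property if and only if $\gamma(\dd t)=h(t)f_\alpha(t)\,\dd t$ with $t^{-\alpha}h(t)$ nonincreasing.
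\end{corollary}

\noindent
{\it Proof.} Suppose such a set exists. As above, the scale $s$ is a function $s(X)$ of $X=sY$, unchanged by removal of a part. For a Lebesgue null set $B$, take $F(X,r)=1\big((|X|+r)/s(X)\in B\big)$ in (\ref{key}). The right side vanishes, so $\gamma(B)=0$. Thus $\gamma$ has a density $hf_\alpha$.

By Theorem \ref{pk}, the condition is now that $(t-u)^{-\alpha}h(t)$ be nonincreasing in $t>u$ for almost every $u>0$. Letting $u\downarrow0$ shows that $t^{-\alpha}h(t)$ is then nonincreasing. The reverse implication holds because $t/(t-u)$ decreases in $t$.
\endpf

The two-parameter family is the case $h(t)\propto t^{-\theta}$ with $\theta>-\alpha$.

\subsection{Case of a conditioned Poisson process}

Take $\rho(x)=\theta/x$ on $]0,1[\,$. Condition $Y$ on any event of positive probability which is preserved when a part is decreased, for instance $\sum_{y\in Y}y^2\le1$. Then $\kappa_Y$ is nonincreasing, so the normalised parts are the lengths of a self-similar set with the strong sampling property. Here $\Theta=\theta$. By Theorem \ref{poisson}, the gap lengths of that set on the whole half-line form a Poisson process with intensity $\theta\,\dd x/x$, whichever event was chosen.

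\end{document}
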